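\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\CB}{C_B}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks[1]

\title{The Horgan--Payne inequality on convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Horgan--Payne bound for the Bogovski\u{\i} constant is false
for convex planar domains, a case left undecided by the counterexamples of
Costabel and Dauge. We also find the correct bound up to an additive constant:
the supremum over convex domains with Horgan--Payne angle $\omega$ is
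$\kappa\omega^{-2}+O(1)$, with $\kappa\approx6.17$ in place of $4$.
\end{abstract}

\section{Introduction}

The optimal constant for the divergence equation is known on few domains, so
applications to the Stokes problem and to elasticity rely on geometric
estimates. In 1983 Horgan and Payne~\cite{HP} stated such an estimate for
star-shaped planar domains. It involves only the least angle between radius
and tangent; see also Stoyan~\cite{S}. Costabel and Dauge~\cite{CD} found a
gap in the proof. They confirmed the estimate for several classes of convex
domains, including ellipses, triangles, rectangles and regular polygons, and
disproved it for certain nonconvex domains with a narrow neck. Their results
do not decide whether it holds on all convex domains, and to our knowledge
this has remained open.

For a bounded Lipschitz domain $\Omega\subset\R^2$, the Bogovski\u{\i}, or
Babu\v{s}ka--Aziz, constant is
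\[
 \CB(\Omega)=
 \sup_{0\ne f\in L^2_0(\Omega)}\;
 \inf_{\substack{v\in H^1_0(\Omega;\R^2)\\\diver v=f}}
 \frac{\|\nabla v\|^2}{\|f\|^2},
\]
where $\|\cdot\|$ is the $L^2$ norm and $L^2_0$ consists of the functions with
mean zero. The inf-sup constant is $\beta=\CB^{-1/2}$. If $\Omega$ is convex
and contains the origin, its \emph{Horgan--Payne angle} $\omega\in(0,\pi/2]$
is defined by
\[
 \sin\omega=\min\left\{\frac{z\cdot\nu}{|z|}:
 z\in\partial\Omega,\ \nu\text{ an outer unit normal at }z\right\}.
\]
The Horgan--Payne inequality is the assertion $\beta\geq\sin(\omega/2)$, that
is,
\begin{equation}\label{eq:HP}
 \CB(\Omega)\leq\frac1{\sin^2(\omega/2)}=1+(1+\sec\omega)^2\cot^2\omega.
\end{equation}
Centred ellipses give equality. Costabel and Dauge~\cite{CD} proved the
following substitute. If a planar domain $D$ lies in a disk of radius $R$ and
is star-shaped with respect to a concentric disk of radius $\rho$, then
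\begin{equation}\label{eq:CD}
 \CB(D)\leq 4R^2/\rho^2.
\end{equation}

We compare $\CB$ with a one-dimensional eigenvalue determined by the lengths
of parallel chords. The angle condition becomes a differential inequality for
these lengths, and the main step is to minimise the eigenvalue under that
constraint. An optimal profile is
\[
 \eta_*(x)=
 \begin{cases}
 1,&|x|\leq1,\\
 |x|(1-\log|x|),&1<|x|<e.
 \end{cases}
\]
Its eigenvalue is the lowest eigenvalue $\lambda_*$ of $-d^2/ds^2+V$ on
$L^2(\R)$, where
\begin{equation}\label{eq:V}
 V(s)=
 \begin{cases}
 0,&|s|\leq1,\\
 1-e^{1-|s|}+e^{2(1-|s|)},&|s|>1.
 \end{cases}
\end{equation}
Put $\kappa=3/\lambda_*$. An equation for this number is given in
Remark~\ref{rem:value}; numerically, $\kappa\approx6.17$.

\begin{theorem}\label{thm:main}
For every $0<\omega\leq\pi/4$, the convex domain
\[
 \Omega_\omega=\{(x,y):|x|<e,\ |y|<\eta_*(x)\tan\omega\}
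\]
has Horgan--Payne angle $\omega$ and satisfies
\begin{equation}\label{eq:lower}
 \CB(\Omega_\omega)\geq1+\kappa\cot^2\omega>\frac1{\sin^2(\omega/2)}.
\end{equation}
Conversely, every bounded convex domain $\Omega\subset\R^2$ that contains the
origin and has Horgan--Payne angle $\omega\in(0,\pi/2]$ satisfies
\begin{equation}\label{eq:upper}
 \CB(\Omega)\leq\kappa\cot^2\omega+10^4.
\end{equation}
\end{theorem}

Thus the coefficient $\kappa$ is optimal. As $\omega\to0$, the infimum of
$\beta/\sin(\omega/2)$ over convex domains of angle $\omega$ tends to
$2/\sqrt\kappa\approx0.805$. The additive constant in~\eqref{eq:upper} is
crude, and we do not determine the exact supremum at a fixed angle. The proofs
do not use the numerical value of $\kappa$.

\section{Chord estimates and the counterexample}

Write a bounded convex domain as
\[
 \Omega=\{(x,y):x\in J,\ a(x)<y<b(x)\},\qquad
 \eta=\frac{b-a}2,\qquad m=\frac{a+b}2,
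\]
with $J=(x_-,x_+)$, $a$ convex and $b$ concave. For any positive concave
function $\eta$ on $J$, let
\begin{equation}\label{eq:lambda}
 \lambda(\eta)=\inf_F\frac{\int_J(F')^2/\eta}{\int_JF^2/\eta^3},
\end{equation}
where $F\ne0$ ranges over the Lipschitz functions with compact support in
$J$. This is the quotient associated with Reynolds' lubrication equation,
written in terms of the flux. Note that $\lambda(t\eta)=t^2\lambda(\eta)$ for
$t>0$.

The first bound below is a chordwise version of Wheeler's
estimate~\cite[Proposition~2]{W}, in which a lift of a centred coordinate is
tested against the torsion function. Torsion problems with data depending on
one coordinate are also used in~\cite[Theorem~2.5]{GGS}.

\begin{proposition}\label{prop:chord}
If $\bar x$ is the first coordinate of the centroid of $\Omega$, then
\begin{equation}\label{eq:moment}
 \CB(\Omega)\geq1+3\,\frac{\int_J(x-\bar x)^2\eta}{\int_J\eta^3}.
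\end{equation}
Moreover,
\begin{equation}\label{eq:spectral}
 \CB(\Omega)\geq1+\frac3{\lambda(\eta)}.
\end{equation}
\end{proposition}

\begin{proof}
Extend $v\in H^1_0(\Omega;\R^2)$ by zero. Its flux $\Phi(x)=\int v_1\,dy$
belongs to $H^1(\R)$, vanishes outside $J$, and satisfies
\begin{equation}\label{eq:flux}
 \Phi'=\int\partial_xv_1\,dy=\int\diver v\,dy.
\end{equation}
Suppose that $f=\diver v$ depends only on $x$. Then
$\int\partial_xv_1\,dy=2\eta f$, and Cauchy--Schwarz on each chord gives
$\|\partial_xv_1\|\geq\|f\|$. The torsion function of a chord is
$w=(b-y)(y-a)/2$. It satisfies $-\partial_y^2w=1$ and
$\int_a^b(\partial_yw)^2\,dy=2\eta^3/3$, so for almost every $x$,
\[
 \Phi^2=\left(\int_a^b\partial_yw\,\partial_yv_1\,dy\right)^2
 \leq\frac23\,\eta^3\int_a^b(\partial_yv_1)^2\,dy.
\]
Therefore
\begin{equation}\label{eq:energy}
 \|\nabla v\|^2\geq\|f\|^2+\frac32\int_J\frac{\Phi^2}{\eta^3}.
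\end{equation}

For $f=x-\bar x$ we have
$\|f\|^2=\int_\Omega f\diver v=-\int_J\Phi$, and hence
$\|f\|^4\leq\int_J\eta^3\int_J\Phi^2/\eta^3$. Since
$\|f\|^2=2\int_J(x-\bar x)^2\eta$, this and~\eqref{eq:energy}
prove~\eqref{eq:moment}. For~\eqref{eq:spectral}, take $f=F'/(2\eta)$ with $F$
as in~\eqref{eq:lambda}. Then $f$ has mean zero,
$\|f\|^2=\frac12\int_J(F')^2/\eta$, and every lift of $f$ has flux $\Phi=F$.
Apply~\eqref{eq:energy} and optimise over $F$.
\end{proof}

\begin{proof}[Proof that $\Omega_\omega$ violates \eqref{eq:HP}]
The function $\eta_*$ is even and $C^1$, with $\eta_*'=-\log x$ on $(1,e)$.
It is therefore concave, and $\Omega_\omega$ is convex. Put
$\tau=\tan\omega\leq1$. Along the arc $y=\tau\eta_*(x)$, $0\leq x\leq e$, the
cotangent of the angle between radius and tangent is
\[
 \frac{|x+yy'|}{y-xy'}=
 \begin{cases}
 x/\tau,&0\leq x\leq1,\\
 \bigl(1-\tau^2\log x\,(1-\log x)\bigr)/\tau,&1\leq x\leq e.
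 \end{cases}
\]
Its maximum is $1/\tau$. The other supporting lines at the corner $(e,0)$ make
larger angles with the radius. By symmetry, $\Omega_\omega$ has Horgan--Payne
angle $\omega$.

The substitution $x=e^{1-t}$ on $(1,e)$ gives
\[
 \int_0^ex^2\eta_*=\frac{3e^4+1}{48},\qquad
 \int_0^e\eta_*^3=\frac{3e^4+57}{128}.
\]
As $e^4>54$, it follows from~\eqref{eq:moment} that
\begin{equation}\label{eq:explicit}
 \CB(\Omega_\omega)\geq1+\frac{8(3e^4+1)}{3e^4+57}\cot^2\omega
 >1+5.95\cot^2\omega.
\end{equation}
On the other hand, $(1+\sec\omega)^2\leq3+2\sqrt2<5.83$ for
$\omega\leq\pi/4$. Thus~\eqref{eq:HP} fails.
\end{proof}

\section{Reduction to one dimension}

For a suitable direction of the chords, \eqref{eq:spectral} can be reversed up
to an absolute constant. We use a device that is standard for channels: a
Poiseuille field carries the flux, and the remaining divergence is corrected
on short pieces. For earlier estimates on elongated domains, see
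Chizhonkov and Olshanskii~\cite{CO} and Dobrowolski~\cite{D}.

We shall need a Hardy inequality. For $\eta$ positive and concave, and $F$ as
in~\eqref{eq:lambda}, set
\[
 A=\int_J\frac{(F')^2}{\eta},\qquad
 B=\int_J\frac{F^2(\eta')^2}{\eta^3},\qquad
 X=\int_J\frac{FF'\eta'}{\eta^2}.
\]
Concavity gives $2(X-B)=\int_J\eta'\,(F^2/\eta^2)'\geq0$. Since $X^2\leq AB$,
we obtain
\begin{equation}\label{eq:hardy}
 B\leq X,\qquad B\leq A.
\end{equation}

\begin{proposition}\label{prop:reduction}
If the bounded convex domain $\Omega$ attains its minimal width in the
vertical direction, then
\[
 \CB(\Omega)\leq\frac3{\lambda(\eta)}+5\cdot43^2.
\]
\end{proposition}

\begin{proof}
Let $d$ be the minimal width, and extend $a$ and $b$ continuously to
$\overline J$. The convex set $\overline\Omega-\overline\Omega$ has support
function at least $d$ on the unit circle, so it contains $(0,d)$. Hence there
is a point $x_0\in\overline J$ at which $b$ is maximal and $a$ is minimal. The
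intervals $[a(x),b(x)]$ are nested and decreasing as $x$ moves away from $x_0$
in either direction. In particular $a'b'\leq0$, that is,
\begin{equation}\label{eq:midline}
 |m'|\leq|\eta'|\quad\text{almost everywhere}.
\end{equation}

\emph{Step 1: a partition.}
Put $h=2\eta$. Starting from $x_0$, let $x_{j+1}=x_j+h(x_j)$ if
$x_+-x_j>2h(x_j)$; otherwise let $x_{j+1}=x_+$ and stop. If the process does
not stop, then $x_j\to x_+$, because $h$ is continuous and positive on $J$.
Define $x_{-1},x_{-2},\dots$ in the same way to the left, and cut $\Omega$
along the lines $x=x_j$ with $j\ne0$.

Each piece $D$ is convex. If $\ell$ is its horizontal extent and $H$ the
length of the longest vertical chord of $\overline D$, then $D$ lies in an
$\ell\times H$ rectangle, and
\[
 H\leq\ell\leq4H.
\]
For the central piece this follows from $H=d\leq|J|$. For the piece beginning
at $x_j$, $j\geq1$, it follows from $x_+-x_j>h(x_{j-1})\geq h(x_j)=H$. The
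pieces on the left are treated in the same way.

The area of $D$ is at least $H\ell/2$, and its perimeter is at most
$2(H+\ell)$. The inradius of a convex planar set is at least its area divided
by its perimeter. So the ratio of the diameter of $D$ to its inradius is at
most
\[
 \frac{4(H+\ell)\sqrt{H^2+\ell^2}}{H\ell}\leq5\sqrt{17}<21,
\]
and~\eqref{eq:CD} gives $\CB(D)<42^2$.

\emph{Step 2: the Poiseuille field.}
By density it suffices to lift functions $f\in C_c^\infty(\Omega)$ with mean
zero. Let $F(x)$ be the integral of $f$ over the part of $\Omega$ to the left
of $x$. Then $F\in C_c^\infty(J)$, and $\bar f=F'/(2\eta)$ is the mean of $f$
on the vertical chord. Thus
\[
 \|\bar f\|^2=A/2,\qquad \|f\|^2=\|\bar f\|^2+\|f-\bar f\|^2.
\]
With $\zeta=(y-m)/\eta\in(-1,1)$, define
\[
 U=\frac{3F}{4\eta}\,(1-\zeta^2)\in H^1_0(\Omega).
\]
Then
\begin{equation}\label{eq:vertical}
 \|\partial_yU\|^2=\frac32\int_J\frac{F^2}{\eta^3}
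 \leq\frac3{\lambda(\eta)}\|f\|^2.
\end{equation}
Differentiation gives $\partial_xU=\bar f+g$, where
\[
 g=\left(\frac{3F\eta'}{2\eta^2}-\frac{F'}{2\eta}\right)\frac{3\zeta^2-1}2
 +\frac{3Fm'}{2\eta^2}\,\zeta.
\]
The function $g$ has mean zero on almost every vertical chord. By
orthogonality of the Legendre polynomials, \eqref{eq:hardy}
and~\eqref{eq:midline},
\[
 \|g\|^2=\frac{9B-6X+A}{10}+\frac32\int_J\frac{F^2(m')^2}{\eta^3}
 \leq\frac{19}{10}A\leq4\|\bar f\|^2.
\]
Hence $\partial_xU$ and the remainder $r=f-\partial_xU=(f-\bar f)-g$ both have
norm at most $\sqrt5\,\|f\|$.

\emph{Step 3: the correction.}
The remainder has mean zero on vertical chords, hence on every piece $D$, and
it vanishes on all but finitely many pieces. Solving on each piece and
extending by zero, we obtain $\tilde v\in H^1_0(\Omega;\R^2)$ with
$\diver\tilde v=r$ and $\|\nabla\tilde v\|\leq42\|r\|$. The flux of $\tilde v$
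vanishes by~\eqref{eq:flux}. Since $\partial_y^2U$ depends only on $x$,
\[
 \int_\Omega\partial_yU\,\partial_y\tilde v_1
 =-\int_\Omega(\partial_y^2U)\,\tilde v_1=0.
\]
The field $v=(U,0)+\tilde v$ therefore has divergence $f$ and satisfies
\[
 \|\nabla v\|^2
 \leq\|\partial_yU\|^2+\bigl(\|\partial_xU\|+\|\nabla\tilde v\|\bigr)^2
 \leq\|\partial_yU\|^2+5\cdot43^2\|f\|^2.
\]
Together with~\eqref{eq:vertical}, this proves the proposition.
\end{proof}

\section{The sharp coefficient}

\begin{proposition}\label{prop:profile}
Let $\eta$ be positive and concave on a bounded open interval $J$ containing
$0$, and suppose that
\begin{equation}\label{eq:constraint}
 \eta-x\eta'\geq|x|\quad\text{almost everywhere}.
\end{equation}
Then $\lambda(\eta)\geq\lambda(\eta_*)$. Moreover,
$\lambda(\eta_*)=\lambda_*\in(1/4,1)$.
\end{proposition}

\begin{proof}
Take $\eta'$ to be the right derivative, so that~\eqref{eq:constraint} holds
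everywhere. Introduce
\[
 s=\int_0^x\frac{dt}{\eta(t)},\qquad \sigma(s)=-\eta'(x),\qquad
 u(s)=\frac{F(x)}{\eta(x)},
\]
and denote $d/ds$ by a dot. The variable $s$ ranges over an open interval $S$,
on which $\sigma$ is nondecreasing, and
\begin{equation}\label{eq:liouville}
 \lambda(\eta)=\inf_u\frac{\int_S(\dot u-\sigma u)^2}{\int_Su^2},
\end{equation}
with $u\ne0$ Lipschitz and compactly supported in $S$.

\emph{Step 1: the model.}
For $\eta_*$ we find $S=\R$ and
\[
 \sigma_*(s)=\operatorname{sgn}(s)\,\bigl(1-e^{1-|s|}\bigr)_+,
\]
where $t_\pm=\max\{\pm t,0\}$. Since $\sigma_*^2+\dot\sigma_*=V$, the
numerator in~\eqref{eq:liouville} equals $\int(\dot u^2+Vu^2)$. We have $V<1$
and $V\to1$ at infinity. The infimum is therefore an eigenvalue
$\lambda_*<1$, with a positive even eigenfunction $u_*$. Also $V\geq3/4$ for
$|s|>1$. Comparison with the square well of depth $3/4$ gives
$\lambda_*\geq k_0^2$, where $2k_0=\sqrt3\cos k_0$. Here $k_0>1/2$, so
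$\lambda_*>1/4$.

The odd function $\psi_*=\sigma_*-\dot u_*/u_*$ solves
\begin{equation}\label{eq:riccati}
 \dot\psi_*+2\sigma_*\psi_*-\psi_*^2=\lambda_*.
\end{equation}
Its derivative is positive at every zero, so $\psi_*$ has the sign of $s$.
Put $q=\psi_*(1)>0$. As $\sigma_*=0$ on $[-1,1]$,
\begin{equation}\label{eq:time}
 \int_{-q}^q\frac{dp}{\lambda_*+p^2}=2.
\end{equation}

\emph{Step 2: a length estimate.}
Return to a general $\eta$. Suppose that $s_1<s_2$ lie in $S$ and that
$\sigma(s_1)\geq-r_1$ and $\sigma(s_2)\leq r_2$, with $r_1,r_2\in[0,1)$. We
claim that
\begin{equation}\label{eq:length}
 s_2-s_1\leq2-\log(1-r_1)-\log(1-r_2).
\end{equation}
The function $\xi=x/\eta$ has the sign of $s$ and satisfies
$\dot\xi=1+\sigma\xi$, while~\eqref{eq:constraint} reads
$1+\sigma\xi\geq|\xi|$. In particular,
\[
 \xi(s_1)\geq-\frac1{1-r_1},\qquad \xi(s_2)\leq\frac1{1-r_2}.
\]
Let $c\in[-r_1,r_2]$ be the value of $\sigma$ at the point of $[s_1,s_2]$
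nearest to $0$. By monotonicity, $(\sigma-c)\xi\geq0$ on $[s_1,s_2]$, so
$\dot\xi\geq\max\{|\xi|,1+c\xi\}$ there. This maximum equals $1+c\xi$ precisely
when $-1/(1+c)\leq\xi\leq1/(1-c)$. It follows that
\begin{align*}
 s_2-s_1
 &\leq\int_{-1/(1-r_1)}^{1/(1-r_2)}\frac{d\xi}{\max\{|\xi|,1+c\xi\}}\\
 &=\log\frac{1+c}{1-r_1}+\frac1c\log\frac{1+c}{1-c}+\log\frac{1-c}{1-r_2},
\end{align*}
where the middle term is $2$ if $c=0$. The claim now follows from
\[
 \frac1c\log\frac{1+c}{1-c}+\log(1-c^2)
 =2+\int_0^1\log(1-c^2t^2)\,dt\leq2.
\]

\emph{Step 3: comparison outside an interval of length two.}
If $|\sigma|\geq1$ throughout $S$, then $\lambda(\eta)\geq1>\lambda_*$
by~\eqref{eq:hardy}. Otherwise both index sets below are nonempty, and we can
choose $s_0\in\R$ with
\[
 \sup_{\sigma(s)<1}\bigl[s-1+\log(1-\sigma(s)_+)\bigr]
 \leq s_0\leq
 \inf_{\sigma(s)>-1}\bigl[s+1-\log(1-\sigma(s)_-)\bigr].
\]
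Indeed, the left bracket at $s_2$ is at most the right bracket at $s_1$. This
is immediate if $s_2\leq s_1$, and is~\eqref{eq:length} if $s_1<s_2$.
Translate the variable $s$ so that $s_0=0$. The two inequalities then give,
for $s\in S$,
\begin{equation}\label{eq:comparison}
 \sigma(s)\geq\sigma_*(s)\quad\text{if }s>1,\qquad
 \sigma(s)\leq\sigma_*(s)\quad\text{if }s<-1.
\end{equation}

\emph{Step 4: the middle interval.}
Fix a test function $u$. Restrict $\sigma$ to a compact subinterval of $S$
containing the support of $u$, and extend it by its endpoint values to a
bounded nondecreasing function on $\R$. This leaves the quotient of $u$
unchanged, and~\eqref{eq:comparison} remains true on its support. Let $\psi$
be the locally Lipschitz solution of
\[
 \dot\psi=\lambda_*+\psi^2-2\sigma\psi,\qquad\psi(-1)=-q.
\]
We claim that $\psi$ exists on $[-1,1]$ and that $\psi(1)\leq q$. Since
$\dot\psi\geq-\sigma^2$, it cannot tend to $-\infty$ in finite time. So it
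suffices to show that $\psi(t)=q$, with $t>-1$, implies $t\geq1$.

We have $\dot\psi\geq\lambda_*/2$ wherever $|\psi|$ is small. Thus $\psi$ has
exactly one zero $t_0$ in $(-1,t)$. With $c=\sigma(t_0)$, monotonicity gives
$(\sigma-c)\psi\geq0$, and hence $\dot\psi\leq\lambda_*+\psi^2-2c\psi$ on
$(-1,t)$. The function
\[
 G(p)=\frac{(\lambda_*+p^2+2cp)_+}{(\lambda_*+p^2)^2}\geq0
\]
satisfies $G(p)(\lambda_*+p^2-2cp)\leq1$. Dropping the positive part, and
using~\eqref{eq:time} and oddness of the term containing $c$, we obtain
\[
 2\leq\int_{-q}^qG(p)\,dp=\int_{-1}^tG(\psi)\dot\psi\,ds\leq t+1,
\]
as required.

\emph{Step 5: completing the square.}
Keep this $\psi$ on $[-1,1]$, and set $\psi=\psi_*$ for $|s|>1$. The resulting
function is continuous at $-1$ and has the jump $q-\psi(1)\geq0$ at $1$.
By~\eqref{eq:riccati}, \eqref{eq:comparison} and the sign of $\psi_*$, we have
$\dot\psi+2\sigma\psi-\psi^2\geq\lambda_*$ almost everywhere on the support of
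$u$. Integration by parts now yields
\begin{align*}
 \int(\dot u-\sigma u)^2
 &=\int(\dot u-\sigma u+\psi u)^2
 +\int(\dot\psi+2\sigma\psi-\psi^2)u^2+\bigl(q-\psi(1)\bigr)u(1)^2\\
 &\geq\lambda_*\int u^2.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of \eqref{eq:lower}--\eqref{eq:upper}]
Let $\Omega$ have Horgan--Payne angle $\omega$. Rotate it about the origin so
that its minimal width is vertical; this changes neither $\omega$ nor $\CB$.
At almost every point $z=(x,b(x))$ of the upper boundary,
\[
 b-xb'=\sqrt{1+(b')^2}\;z\cdot\nu\geq|z|\sin\omega\geq|x|\sin\omega.
\]
Likewise $xa'-a\geq|x|\sin\omega$. So $\eta/\sin\omega$
satisfies~\eqref{eq:constraint}, and Proposition~\ref{prop:profile} gives
$\lambda(\eta)\geq\lambda_*\sin^2\omega$. By
Proposition~\ref{prop:reduction},
\[
 \CB(\Omega)\leq\frac\kappa{\sin^2\omega}+9245
 =\kappa\cot^2\omega+\kappa+9245.
\]
Since $\kappa<12$, this proves~\eqref{eq:upper}.

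For $\Omega_\omega$ we have $\lambda(\eta)=\lambda_*\tan^2\omega$, so the
first inequality in~\eqref{eq:lower} is~\eqref{eq:spectral}. Finally,
comparing~\eqref{eq:explicit} with~\eqref{eq:upper} as $\omega\to0$ shows that
$\kappa\geq5.95>3+2\sqrt2$. This gives the second inequality
in~\eqref{eq:lower}.
\end{proof}

\begin{remark}[The value of $\kappa$]\label{rem:value}
Write $\lambda_*=k^2$ and $\mu=\sqrt{1-k^2}$. On $[-1,1]$ the ground state
for~\eqref{eq:V} is $\cos ks$. Outside this interval it is a multiple of
$\sqrt t\,\bigl(I_{\mu-1/2}(t)-I_{\mu+1/2}(t)\bigr)$, where $t=e^{1-|s|}$ and
$I_\alpha$ is the modified Bessel function. Matching logarithmic derivatives
gives
\[
 1+k\tan k=\mu\,
 \frac{I_{\mu-1/2}(1)+I_{\mu+1/2}(1)}{I_{\mu-1/2}(1)-I_{\mu+1/2}(1)},
 \qquad 0<k<1.
\]
Solving numerically, one finds $\lambda_*\approx0.4865$ and
$\kappa\approx6.17$.
\end{remark}

\begin{remark}[Smooth and polygonal counterexamples]
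Under Hausdorff convergence of convex domains, the right side
of~\eqref{eq:moment} is continuous. The Horgan--Payne angle is lower
semicontinuous, because limits of supporting lines are supporting lines. Hence
every convex domain sufficiently close to $\Omega_\omega$, $\omega\leq\pi/4$,
also violates~\eqref{eq:HP}. In particular, there are counterexamples among
centrally symmetric convex polygons and among smooth strictly convex domains.
\end{remark}

\begin{remark}[The Friedrichs and Korn constants]
The Friedrichs constant for conjugate harmonic functions equals $\CB-1$ by
\cite[Theorem~2.1]{CD}, so Theorem~\ref{thm:main} applies to it directly. It
also applies to the best constant $K$ in Korn's inequality
$\|\nabla u\|^2\leq K\|\operatorname{sym}\nabla u\|^2$, for fields with
$\int_\Omega\operatorname{curl}u=0$, through the identity $K=2\CB$. Horgan and
Payne proved this identity for smooth simply connected domains. Its validity
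for Lipschitz boundaries is raised in~\cite[Section~7]{CD}, so we include a
proof for simply connected Lipschitz domains.

In $L^2(\Omega;\R^{2\times2})$, let $\mathcal G$ be the closed subspace of
gradients of $H^1$ fields. Let $\mathcal S=\{pQ:p\in L^2_0(\Omega)\}$, where
$Q$ is the rotation by $\pi/2$, and let $\theta$ be the least angle between
these subspaces. Curl-free fields on $\Omega$ are gradients, so
$\mathcal G^\perp=\{(\nabla v)Q:v\in H^1_0(\Omega;\R^2)\}$. Thus
\[
 \dist(pQ,\mathcal G)
 =\sup_{0\ne v\in H^1_0}\frac{\int_\Omega p\diver v}{\|\nabla v\|},
 \qquad \|pQ\|^2=2\|p\|^2,
\]
which gives $\sin^2\theta=\beta^2/2$. Conversely, the constant field $Q$ lies
in $\mathcal G$ and is orthogonal to $\mathcal S$. For gradients orthogonal to
$Q$ we have $\dist(\nabla u,\mathcal S)=\|\operatorname{sym}\nabla u\|$. Hence
$\sin^2\theta=1/K$, and $K=2\CB$.
\end{remark}

\end{document}
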